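\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{xcolor,palatino}
\definecolor{ultramarine}{RGB}{0,32,96}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=ultramarine,linkcolor=ultramarine]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{prop*}{Proposition}

\newcommand\FK{\operatorname{FK}}
\newcommand\HH{\operatorname{HH}}
\newcommand\HK{\operatorname{HK}}
\newcommand\Hm{\operatorname{H}}
\newcommand\Sy{\mathbb{S}_3}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\ev{\mathrm{ev}}
\newcommand\df[1]{{\color{ultramarine}\textbf{#1}}}

\title{A short computation of the Hochschild cohomology algebra\\ of the Fomin--Kirillov algebra on $3$ generators}
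\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Herscovich and Li that presents the Hochschild cohomology of the Fomin--Kirillov algebra on three generators, in characteristic different from $2$ and $3$, by $14$ generators and $63$ relations.
It needs neither an explicit projective resolution nor a computer.
We also obtain a form of the presentation that is symmetric in the three generators.
\end{abstract}

\section{Introduction}

The \df{Fomin--Kirillov algebras} $\FK(n)$ are quadratic algebras that arose in Schubert calculus (see \cite{FK}).
The algebra $A=\FK(3)$ has dimension $12$ and is a Nichols algebra over the symmetric group $\Sy$ (see \cite{MS}).
Its Yoneda algebra was found by D.~\c{S}tefan and C.~Vay in \cite{SV}, and again by E.~Herscovich in \cite{H}, who assembled the minimal resolution of the trivial module from shifted copies of the Koszul complex.
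E.~Herscovich and Z.~Li then determined the algebra $\HH^\bullet(A)$ in \cite{HL}.
They write down the whole minimal bimodule resolution, find bases of all the spaces of cocycles and coboundaries, lift cocycles to chain maps, and conclude with a Gr\"obner basis of $184$ elements obtained by computer.
We know of no other proof.
Here we give one that can be checked by hand and that assumes no result of \cite{H} or \cite{HL}.
We do not treat Hochschild or cyclic homology.

In Section \ref{sec:gen} we embed the quadratic dual $A^!$ in a periodic algebra, with which it agrees from degree $3$ on.
In Section \ref{sec:res} this exhibits the bimodule Koszul complex as a quotient of an exact periodic complex.
The homology of the Koszul complex can then be read off from the Frobenius form of $A$.
This gives a class $X\in\HH^4(A)$ and one product involving it.
In Section \ref{sec:coh} we discard the odd internal degrees by means of the Nakayama automorphism.
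The rest of the Koszul cohomology $\HK^\bullet$ is governed by a few formulas that do not depend on the degree, and we get the following result.

\begin{prop*}[see Proposition \ref{prop:quotient}]
The class $X$ is not a zero divisor, and $\HH^\bullet(A)/(X)$ is the part of $\HK^\bullet$ of even internal degree.
\end{prop*}

In Section \ref{sec:alg} we show that associativity and the action of $\Sy$ determine all the remaining multiples of $X$ in the relations.
This gives a symmetric presentation of $\HH^\bullet(A)$ (see Proposition \ref{prop:presentation}).
A change of generators turns it into the main theorem of \cite{HL}, with the same generators and the same relations (see Theorem \ref{thm:main}).

Several ingredients come from earlier work.
The homology of the one-sided Koszul complex of $A$, and the idea of building a resolution from it, are due to \cite{H}; the bimodule version of that resolution is in \cite{HL}.
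Koszul cohomology, its product and its comparison with Hochschild cohomology were developed in \cite{BLS,BT}.
Our use of dual bases in Proposition \ref{prop:homology} resembles their use for almost Koszul algebras in \cite{BBK}.
Lemma \ref{lem:odd} is a special case of a theorem of M.~Su\'arez-\'Alvarez \cite{SA}, and we prove it with the twisted cyclic operator, as used in \cite{LZZ}.

\section{Generalities}
\label{sec:gen}

The field $\Bbbk$ has characteristic different from $2$ and $3$.
\emph{The symbols $i,j,k$ always stand for the three letters $a,b,c$ in some order}, and a formula containing them is asserted for all six orders.
The symbol $l$ stands for an arbitrary letter.
The group $\Sy$ permutes the letters, and $\sigma_i$ is the transposition fixing $i$.

The algebra $A=\FK(3)$ has generators $a,b,c$ of \df{internal degree} $1$ and relations
\[ i^2=0,\qquad ij+jk+ki=0. \]
It has the basis $1,a,b,c,ab,bc,ba,ac,aba,abc,bac,abac$ (see \cite{FK}), so its Hilbert series is $A(t)=(1+t)^2(1+t+t^2)$.
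Set
\[ z_i=jk+kj,\qquad p_a=bac,\quad p_b=abc,\quad p_c=-aba,\qquad \omega=abac. \]
The $z_i$ have sum zero and span a plane $Z$.
Let $\int\colon A\to\Bbbk$ be the coefficient of $\omega$, and let $\nu$ be the automorphism of $A$ that changes the sign of each letter.

\begin{fact}
\label{fact:A}
We have
\begin{equation}
\label{eq:A}
ijk=p_j,\qquad iji=-p_k,\qquad ip_i=\omega=-p_ii,\qquad ip_j=p_ji=0.
\end{equation}
The bilinear form $\int xy$ on $A$ is nondegenerate, and $\int xy=\int\nu(y)x$.
\end{fact}

\begin{proof}
Multiplying $ij+jk+ki=0$ by letters gives $iji=-jki=jij$, whence the first two identities.
They imply $ip_j=p_ji=0$ and $ip_i=-ijkj=-p_jj$, which proves the others.
Thus $\int xl=-\int lx$, and the last claim follows by iteration.
The form pairs $A_1$ perfectly with $A_3$.
On $A_2$, the span of $ab,bc$ is isotropic and pairs with $ba,ac$ by the invertible matrix $\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$.
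\end{proof}

The \df{quadratic dual} $E=A^!=\bigoplus_{n\geqslant0}E_n$ has generators $\xi_a,\xi_b,\xi_c\in E_1$ and relations $\xi_i\xi_j=\xi_j\xi_k$.
Consider the product algebra $\Bbbk^3\times\Bbbk\Sy$, and let $\varepsilon_a,\varepsilon_b,\varepsilon_c$ be the primitive idempotents of $\Bbbk^3$.
For $n\in\ZZ$, let $\widehat E_n$ be a copy of the subspace spanned by $\Bbbk^3$ and the permutations of sign $(-1)^n$.
Then $\widehat E=\bigoplus_{n\in\ZZ}\widehat E_n$ is a graded algebra.
Its components have the following bases, for which we use the same names in all degrees of a given parity:
\begin{align*}
n\text{ odd:}&\quad \xi_i=(\varepsilon_i,\sigma_i),\quad \eta_i=(0,\sigma_i);\\
n\text{ even:}&\quad u_i=(\varepsilon_i,1),\quad w=(0,1),\quad \rho=\rho_{ab},\quad \rho'=\rho_{ba}.
\end{align*}
Here $\rho_{ij}=(0,\sigma_i\sigma_j)$, so $\rho_{ij}=\rho_{jk}=\rho_{ki}$.
Put $v=\rho+\rho'$.
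The elements $u_i,w,v$ are central, and
\begin{equation}
\label{eq:E}
\begin{gathered}
\xi_i^2=u_i,\qquad \xi_i\eta_i=\eta_i\xi_i=w,\qquad \xi_i\xi_j=\xi_i\eta_j=\eta_i\xi_j=\rho_{ij},\\
u_i\xi_i=\xi_i,\qquad u_i\xi_j=w\xi_j=\xi_i\rho_{ij}=\rho_{ji}\xi_i=\eta_j,\qquad v\xi_i=\eta_j+\eta_k,\\
u_i^2=u_i,\qquad u_iu_j=u_iw=w,\qquad u_iv=v,\qquad v^2=v+2w.
\end{gathered}
\end{equation}

\begin{fact}
\label{fact:E}
The algebra map $E\to\widehat E$, $\xi_l\mapsto\xi_l\in\widehat E_1$, is injective.
It identifies $E_2$ with the span of $u_a,u_b,u_c,\rho,\rho'$, and $E_n$ with $\widehat E_n$ for $n\geqslant3$.
Hence the Hilbert series of $E$ is $E(t)=(1+t)(1+t+t^2)/(1-t)$.
\end{fact}

\begin{proof}
The image is as stated by \eqref{eq:E}, and $\dim E_2=5$.
It remains to see that $\dim E_n\leqslant6$ (\textit{cf.} \cite{SV}, Lemma 4.4).
The relations give $\xi_i\xi_j^2=\xi_j^2\xi_i=\xi_k^2\xi_i$, so $\xi_a\xi_c^2=\xi_a\xi_b^2$ and $\xi_a\xi_b^3=\xi_a^3\xi_b$.
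These two identities and the defining relations lower, in the lexicographic order, every monomial of degree $n$ other than $\xi_l^n$, $\xi_a^{n-1}\xi_b$, $\xi_a^{n-1}\xi_c$ and $\xi_a^{n-2}\xi_b^2$.
\end{proof}

Let $\tau=u_a+u_b+u_c-2w\in\widehat E_2$ be the copy of the unit of $\Bbbk^3\times\Bbbk\Sy$.
Let $\ell\in\widehat E_2^*$ be the linear form with kernel $E_2$ such that $\ell(w)=-1$.
Note that $\ell(\tau)=2$.

\section{\texorpdfstring{The projective bimodule resolution of $\FK(3)$}{The projective bimodule resolution of FK(3)}}
\label{sec:res}

In this section we describe the beginning of a resolution of $A$, which is all we need.

\subsection{The bimodule Koszul complex}

The \df{bimodule Koszul complex} $K$ has terms $K_n=A\otimes E_n^*\otimes A$, with $E_n^*$ in internal degree $n$.
Its differential on $K_n$ is $d=(-1)^nd'+d''$, where
\[
d'(x\otimes\phi\otimes y)=\sum_l xl\otimes\phi(\xi_l\,\cdot\,)\otimes y,\qquad
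d''(x\otimes\phi\otimes y)=\sum_l x\otimes\phi(\,\cdot\,\xi_l)\otimes ly.
\]
As for any quadratic algebra, $\Hm_0(K)=A$ and $\Hm_1(K)=0$.
The same formulas define a complex $\widehat K$ with $\widehat K_n=A\otimes\widehat E_n^*\otimes A$ for $n\in\ZZ$.
Restriction of linear forms is a surjective chain map $\widehat K\to K$, bijective in degrees $n\geqslant3$.

We write $x|f$ for $x\otimes f\in A\otimes E_n$, and regard it as the bimodule map $K_n\to A$ sending $y\otimes\phi\otimes y'$ to $\phi(f)\,yxy'$.
This identifies $\operatorname{Hom}_{A^e}(K,A)$ with the algebra $A\otimes E$, and similarly for $\widehat K$.
The element $\theta=\sum_l l|\xi_l\in A_1\otimes E_1$ has square zero, and a cochain $f$ satisfies $f\circ d'=\theta f$ and $f\circ d''=f\theta$.
The differential is therefore
\[ \partial f=f\theta-(-1)^n\theta f\qquad\text{for } f\in A\otimes E_n. \]
Its cohomology is the \df{Koszul cohomology} $\HK^\bullet$.
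We denote by $\HK^n_m$ the cohomology at $A_m\otimes E_n$, which has internal degree $m-n$.

\begin{lem}
\label{lem:exact}
The complex $\widehat K$ is exact.
\end{lem}

\begin{proof}
Filter by the degree of the left factor, which $d'$ raises.
The filtration is finite, so it suffices to prove that $(\widehat E^*\otimes A,d'')$ is exact.
This complex splits according to the factors of $\Bbbk^3\times\Bbbk\Sy$.
The factor $\Bbbk\varepsilon_l$ gives the complex $\cdots\to A\to A\to\cdots$ of left multiplications by $l$.
On the factor $\Bbbk\Sy$, with dual basis $\{\delta_g\}$, the differential is $\delta_g\otimes y\mapsto\sum_l\delta_{g\sigma_l}\otimes ly$.
Grade $A$ by $\Sy$, with $l$ of degree $\sigma_l$.
The differential preserves the product of $g$ and the $\Sy$-degree of $y$.
So this summand is a sum of six complexes $\cdots\to A_{\ev}\to A_{\mathrm{odd}}\to A_{\ev}\to\cdots$ of left multiplications by $x=a+b+c$.

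Since $a^2=x^2=0$ and $\dim A=12$, it is enough by symmetry to find six independent elements in each of $aA$ and $xA$.
The first contains $a,ab,ac,p_b,p_c,\omega$.
The second contains $x$, $xa=ba-ab-bc$, $xb=ab-ba-ac$, $xab=p_a-p_c$, $xbc=p_b-p_a$ and $\omega$.
\end{proof}

Set
\[ s=\theta\tau=\tau\theta=\sum_l l|\xi_l^3\in A_1\otimes E_3, \]
so that $s\theta=\theta s=0$.
For a cochain $f$ and an indeterminate $\lambda$, let $f_\lambda$ be the linear map with values in $A[\lambda]$ given by $f_\lambda(x\otimes\phi\otimes y)=\lambda^{\deg y}f(x\otimes\phi\otimes y)$.

\begin{prop}
\label{prop:homology}
We have $\Hm_n(K)=0$ for $n\neq0,3$.
There is a bimodule isomorphism $A\to\Hm_3(K)$ sending $1$ to the class of a cycle $\zeta$ of internal degree $6$ such that
\begin{equation}
\label{eq:slambda}
s_\lambda(\zeta)=6(\lambda-1)(\lambda^2-\lambda+1)\,\omega.
\end{equation}
\end{prop}

\begin{proof}
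Let $L$ be the kernel of $\widehat K\to K$.
Then $L_n=0$ for $n\geqslant3$ and $L_2=A\otimes\ell\otimes A$.
By Lemma \ref{lem:exact}, $\Hm_n(K)=0$ for $n\geqslant4$, and the differential of $\widehat K$ induces an isomorphism from $\Hm_3(K)$ onto the cycles in $L_2$.

By \eqref{eq:E}, the linear forms $\ell(\xi_l\,\cdot\,)$ and $\ell(\,\cdot\,\xi_l)$ on $\widehat E_1$ both equal minus the coefficient of $\eta_l$.
So the cycles in $L_2\cong A\otimes A$ are the common kernel of the three maps $x\otimes y\mapsto xl\otimes y+x\otimes ly$.
Identify $A\otimes A$ with $\operatorname{End}_\Bbbk(A)$ by sending $x\otimes y$ to $F\colon x'\mapsto x\int yx'$.
By Fact \ref{fact:A}, the three maps send $F$ to $x'\mapsto F(x')l-F(x'l)$.
Their common kernel thus consists of the left multiplications, and it is isomorphic to $A$ as a bimodule.
The generator is the identity map, that is, $\sum_r\mu_r\otimes\mu^r$ for homogeneous bases with $\int\mu^r\mu_{r'}=\delta_{rr'}$.
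Choose $\zeta\in K_3=\widehat K_3$ of internal degree $6$ whose boundary in $\widehat K$ is $3\sum_r\mu_r\otimes\ell\otimes\mu^r$.

On $\widehat K_3$ we have $\tau_\lambda\circ d=(\lambda-1)s_\lambda$, and Fact \ref{fact:A} gives $\mu_r\mu^r=(-1)^{\deg\mu^r}\omega$.
Hence
\[ (\lambda-1)s_\lambda(\zeta)=3\,\ell(\tau)\sum_r(-\lambda)^{\deg\mu^r}\omega=6A(-\lambda)\,\omega, \]
which is \eqref{eq:slambda}.
Finally, the Euler characteristic of $K$ is $A(t)^2E(-t)=A(t)(1-t^6)$.
This is already the contribution of $\Hm_0(K)$ and $\Hm_3(K)$, so $\Hm_2(K)=0$.
\end{proof}

\subsection{\texorpdfstring{The class $X$}{The class X}}

By adjoining free generators, we extend $K$ to a graded free bimodule resolution $P$ of $A$ with
\[ P_n=K_n\ \text{ for } n\leqslant3,\qquad P_4=K_4\oplus(A\otimes\chi\otimes A),\qquad d\chi=\zeta. \]
By Proposition \ref{prop:homology}, $P/K$ is a free resolution of $A$ placed in degrees $\geqslant4$, whose augmentation sends $\chi$ to $1$.
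So the bimodule map $P_4\to A$ that kills $K_4$ and sends $\chi$ to $1$ is a cocycle.
Let $X\in\HH^4(A)$ be its class, of internal degree $-6$.

We follow the sign convention of \cite{HL} for the \df{cup product}.
If $f$ and $g$ are cocycles of degrees $p$ and $q$, then $f\cup g=f\circ g_p$, where the maps $g_n\colon P_{n+q}\to P_n$ lift $g$ and commute with $d$.
This product is associative and graded commutative (see \cite{W}).

\begin{prop}
\label{prop:les}
Let $\pi\colon\HH^\bullet(A)\to\HK^\bullet$ be the restriction from $P$ to $K$.
\begin{enumerate}
\item[(i)] There is a long exact sequence
\[ \cdots\to\HH^{n-4}(A)\xrightarrow{\ \cup X\ }\HH^n(A)\xrightarrow{\ \pi\ }\HK^n\to\HH^{n-3}(A)\to\cdots. \]
\item[(ii)] If $f,g$ have degrees $p,q$, then $\pi(f\cup g)=(-1)^{pq}\pi(f)\pi(g)$.
\item[(iii)] The cochains $\theta$ and $s$ are cocycles on $P$.
Their classes, denoted by $e$ and $s$, satisfy $e\cup s=6\,\omega\cup X$.
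\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply $\operatorname{Hom}_{A^e}(-,A)$ to $0\to K\to P\to P/K\to0$, and note that $P\to P/K$ is a lifting of $X$.

For (ii), write $g|_K=\sum x'|f'$ and define $R_g(x\otimes\phi\otimes y)=\sum x\otimes\phi(\,\cdot\,f')\otimes x'y$.
Composition with $R_g$ is right multiplication by $g$ in $A\otimes E$.
The map $R_g$ commutes with $d'$, and $d''R_g=(-1)^qR_gd''$ because $g\theta=(-1)^q\theta g$.
So the maps $(-1)^{nq}R_g\colon K_{n+q}\to K_n\subseteq P_n$ commute with $d$ and lift $g|_K$.
Since $K$ is free and $P$ is a resolution, they are homotopic to the restrictions of the $g_n$.

For (iii), we have $\partial\theta=\partial s=0$, and $s(\zeta)=0$ by \eqref{eq:slambda} at $\lambda=1$.
Let $\Lambda$ be the operator on $P$ that multiplies $x\otimes\phi\otimes y$ by $\deg y$.
The commutator $[\Lambda,d]$ is a bimodule map, it anticommutes with $d$, and it equals $d''$ on $K$.
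Therefore the maps $(-1)^n[\Lambda,d]\colon P_{n+1}\to P_n$ lift $\theta$, and $s\cup e$ is represented by $-s\circ[\Lambda,d]$.
On $K_4$ this cochain is $-s\theta=0$.
Its value at $\chi$ is
\[ -s(\Lambda\zeta)=-\tfrac{d}{d\lambda}s_\lambda(\zeta)\big|_{\lambda=1}=-6\omega. \]
Thus $e\cup s=-s\cup e=6\,\omega\cup X$.
\end{proof}

\begin{rk}
\label{rk:norm}
The class $X$ is the class $X_{14}$ of \cite{HL}.
The latter is defined in the same way from a cycle $\zeta'=f_0^b(1|\epsilon^!|1)\in K_3$ of internal degree $6$.
In the part of $\zeta'$ with left factor $1$, the terms that do not vanish on the $\xi_l^3$ are $2\sum_l1\otimes(\xi_l^3)^*\otimes p_l$.
So the coefficient of $\lambda^3$ in $s_\lambda(\zeta')$ is $2\sum_l lp_l=6\omega$, as for $\zeta$.
Now $s_\lambda$ kills boundaries, and $\Hm_3(K)$ has dimension $1$ in internal degree $6$.
Hence $\zeta'$ is homologous to $\zeta$.
\end{rk}

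\section{\texorpdfstring{Hochschild cohomology of $\FK(3)$}{Hochschild cohomology of FK(3)}}
\label{sec:coh}

\subsection{Reduction to even internal degrees}

\begin{lem}
\label{lem:odd}
The space $\HH^\bullet(A)$ vanishes in odd internal degrees.
\end{lem}

\begin{proof}
On $A^{\otimes(n+1)}$, let $\mathsf b'$ be the bar differential, and set
\begin{align*}
\mathsf b(x_0,\dots,x_n)&=\mathsf b'(x_0,\dots,x_n)+(-1)^n(\nu(x_n)x_0,x_1,\dots,x_{n-1}),\\
\mathsf t(x_0,\dots,x_n)&=(-1)^n(\nu(x_n),x_0,\dots,x_{n-1}),\qquad \mathsf N=1+\mathsf t+\dots+\mathsf t^n.
\end{align*}
By Fact \ref{fact:A}, the pairing $\int x_0f(x_1,\dots,x_n)$ identifies the Hochschild cochain complex with the dual of $(A^{\otimes(\bullet+1)},\mathsf b)$, preserving the parity of the internal degree.
The usual identities $\mathsf b(1-\mathsf t)=(1-\mathsf t)\mathsf b'$ and $\mathsf b'\mathsf N=\mathsf N\mathsf b$ hold (\textit{cf.} \cite{L}, Section 2.1, and \cite{LZZ}).
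So the chain map $(1-\mathsf t)\mathsf N=1-\nu^{\otimes(n+1)}$ factors through the acyclic complex $(A^{\otimes(\bullet+1)},\mathsf b')$.
In odd internal degrees this map is multiplication by $2$.
\end{proof}

We thus only need the part $\HK^\bullet_{\ev}$ of $\HK^\bullet$ formed by the $\HK^n_m$ with $n\equiv m\pmod2$.

\subsection{Explicit description of the differentials}

Let $n\equiv m\pmod 2$.
We compute $\partial$ on $A_m\otimes E_n$ from \eqref{eq:A} and \eqref{eq:E}.
Each formula below holds in every degree $n$ in which its argument belongs to $A\otimes E_n$.
Define
\begin{gather*}
Y_i=jk|\rho_{kj}+kj|\rho_{jk},\qquad Y_i'=jk|\rho_{jk}+kj|\rho_{kj},\\
h_i=p_j|\xi_k+p_k|\xi_j,\quad H_i=p_j|\eta_k+p_k|\eta_j,\quad M_i=p_i|\eta_i,\quad N_i=(p_j+p_k)|\eta_i.
\end{gather*}
For $m=0$, the differential kills $1,u_i,w,v$, and
\begin{equation}
\label{eq:d0}
\partial(1|\rho)=a|(\eta_c-\eta_b)+b|(\eta_a-\eta_c)+c|(\eta_b-\eta_a).
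\end{equation}
For $m=1$, expanding $\partial(x|f)=\sum_l(xl|f\xi_l+lx|\xi_lf)$ gives
\begin{equation}
\label{eq:d1}
\partial(j|\xi_i)=z_k|u_i+Y_i,\qquad \partial(j|\eta_i)=z_k|w+Y_i,\qquad \partial(i|\xi_i)=\partial(i|\eta_i)=-Y_i'.
\end{equation}
For $m=2$, we have $\partial(ij|f)=p_j|f\xi_k-p_k|f\xi_i+p_k|\xi_jf-p_i|\xi_kf$, so
\begin{equation}
\label{eq:d2}
\begin{gathered}
\partial(ij|1)=h_i-h_j,\qquad \partial(ij|u_l)=u_l(h_i-h_j),\qquad \partial(ij|w)=H_i-H_j,\\
\partial(ij|\rho_{ij})=M_j-M_i,\qquad \partial(ij|\rho_{ji})=N_i-N_j,
\end{gathered}
\end{equation}
where
\begin{equation}
\label{eq:uh}
u_ih_i=H_i,\qquad u_ih_j=p_k|\xi_i+p_i|\eta_k.
\end{equation}
For $m=3$, we have $\partial(p_l|f)=\omega|(\xi_lf-f\xi_l)$, so the image is spanned by $\omega|(\rho-\rho')$.

\subsection{Computation of the cohomology}

These formulas show that $z_i$ and $\omega$ are cocycles of degree $0$.
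They also show that $g_i=p_i|\xi_i$ and $h_i$ are cocycles of degree $1$, and that the three $h_i$ have the same class $h$.
As cohomology classes, $u_i$ and $v$ will always mean the classes of $1|u_i$ and $1|v$ \emph{in degree $2$}.
Recall also the classes $e$ and $s$.

\begin{prop}
\label{prop:HK}
The following table gives a basis of $\HK^n_m$ for $n\equiv m\pmod2$.
The letter $l$ runs over $a,b,c$, and $r=\lfloor n/2\rfloor$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|l|l|l|}
\hline
m & r=0 & r=1 & r\geqslant2\\ \hline
0 & 1 & u_l,\ v & u_l^r,\ u_a^{r-1}u_b,\ u_a^{r-1}v\\
1 & e & u_le,\ ve,\ s & u_l^re,\ u_a^{r-1}u_be,\ u_a^{r-1}ve\\
2 & z_a,\ z_b & z_av,\ z_bv & \text{none}\\
3 & g_l,\ h,\ z_ae,\ z_be & u_lg_l,\ u_ag_b,\ u_lh & u_l^rg_l,\ u_a^rg_b,\ u_a^rh\\
4 & \omega & \omega u_l,\ \omega v & \omega u_l^r,\ \omega u_a^{r-1}u_b,\ \omega u_a^{r-1}v\\ \hline
\end{array}
\]
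\end{prop}

\begin{proof}
We first find the rank of $\partial$ on $A_m\otimes E_n$ for $r=0$, $r=1$ and $r\geqslant2$.
For $m=0$ the ranks are $0,1,1$, and for $m=3$ they are $1,1,1$.

Suppose $m=1$.
We have $\sum_lY_l=\sum_lY'_l=0$.
The elements $Y_a,Y_b,Y_a',Y_b'$ are independent, because their coefficients of $\rho$ are $cb,ac,bc,ca$, a basis of $A_2$.
The six elements $z_k|u_i$ are also independent.
By \eqref{eq:d1}, the rank is $6+2=8$ for $n=1$.
For $n\geqslant3$ the image also contains the elements $(z_j-z_k)|w$, which span $Z|w$.
It is then spanned by the $Z|u_l$, $Z|w$, $Y_l$ and $Y_l'$, and the rank is $12$.

Suppose $m=2$.
The rank is $2$ for $n=0$.
For $n\geqslant2$, consider the $17$ cocycles of degree $n+1$
\begin{equation}
\label{eq:17}
p_l|\xi_l,\qquad u_i(h_j-h_i),\qquad M_l,\qquad H_l,\qquad N_a-N_b,\quad N_b-N_c.
\end{equation}
They are independent.
Indeed, by \eqref{eq:uh} each of the first nine contains a term $p_l|\xi_i$ that occurs in no other.
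View the remaining eight as $3\times3$ matrices in the basis $\{p_l|\eta_{l'}\}$.
The $M_l$ and $H_l$ form a basis of the symmetric matrices.
A combination $\sum_l\kappa_lN_l$ is symmetric only if the $\kappa_l$ are equal, and it is then zero if $\sum_l\kappa_l=0$.
This proves the independence.
By \eqref{eq:d2}, the rank is $6+2+2=10$ for $n=2$, and $12$ for $n\geqslant4$.

Subtracting these ranks from $\dim A_m\cdot\dim E_n$ gives the number of elements in each entry of the table.
It remains to see that they are independent.
For $m=0$ and $m=4$, this holds because $u_l,w,v,\rho-\rho'$ is a basis of $\widehat E_n$.
For $m=1$ there is no coboundary in degree $1$.
In higher degrees the elements
\[ \theta u_i=i|\xi_i+j|\eta_j+k|\eta_k,\qquad \theta w=\sum_l l|\eta_l,\qquad \theta v=\sum_i i|(\eta_j+\eta_k) \]
and the coboundary \eqref{eq:d0} are independent, and $s=\theta(u_a+u_b+u_c-2w)$.
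For $m=2$, we have $z_i|v=Y_i+Y_i'$, whereas the coboundaries of degree $2$ involving no $u_l$ are spanned by the $Y_l'$.
For $m=3$ and $n=1$, the $g_l$ and $h_l$ form a basis of the symmetric matrices in $\{p_l|\xi_{l'}\}$, and the matrices
\begin{equation}
\label{eq:ze}
z_i\theta=(p_j+p_k)|\xi_i-p_i|(\xi_j+\xi_k)
\end{equation}
for $i=a,b$ are antisymmetric and independent.
For $m=3$ and $n\geqslant3$, the classes $u_l^rg_l$, $u_a^rg_b$ and $u_l^rh$ are represented by $p_l|\xi_l$, $M_b$ and $H_l$, and we conclude by \eqref{eq:17}.
\end{proof}

\begin{prop}
\label{prop:quotient}
Multiplication by $X$ is injective on $\HH^\bullet(A)$, and $\pi$ induces an isomorphism $\HH^\bullet(A)/(X)\to\HK^\bullet_{\ev}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:HK}, the algebra $\HK^\bullet_{\ev}$ is generated by $s$ and classes of degree at most $2$.
These lie in the image of $\pi$, which is a subalgebra, by Proposition \ref{prop:les}.
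So in even internal degrees the long exact sequence breaks into short exact sequences.
By Lemma \ref{lem:odd}, these degrees account for all of $\HH^\bullet(A)$.
\end{proof}

\begin{cor}
We have
\[ \sum_{n\geqslant0}\dim\HH^n(A)\,t^n=\frac{1}{1-t^4}\Big(4+7t+10t^2+12t^3+\frac{10t^4}{1-t}\Big). \]
\end{cor}

\section{Algebraic structure of Hochschild cohomology}
\label{sec:alg}

From now on we write cup products by juxtaposition.
Since $\pi$ is injective in degrees $\leqslant3$, we regard the classes of Proposition \ref{prop:HK} of these degrees as Hochschild classes.

\subsection{A symmetric presentation}

Let $C$ be the free graded-commutative algebra on the $14$ generators
\[ z_a,z_b,\omega\ (\text{degree }0),\quad e,g_a,g_b,g_c,h\ (\text{degree }1),\quad u_a,u_b,u_c,v\ (\text{degree }2), \]
together with $s$ and $X$, of degrees $3$ and $4$.
Each has the internal degree of the class of the same name.
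Let $Z$, $G$ and $U$ be the spans of $\{z_a,z_b\}$, $\{g_a,g_b,g_c,h\}$ and $\{u_a,u_b,u_c,v\}$, and put
\[ z_c=-z_a-z_b,\qquad M=u_ag_b,\qquad N=\tfrac13(u_a+u_b+u_c)h,\qquad q=v^2-2u_au_b. \]
Let $I\subseteq C$ be the ideal of the following relations:
\begin{gather}
ZZ=ZG=GG=\omega Z=\omega G=0,\qquad \omega^2=\omega e=\omega s=0, \tag{R1}\label{R1}\\
z_ju_i=-z_iv, \tag{R2}\label{R2}\\
g_ie=\omega u_i,\qquad he=\omega v,\qquad g_is=\omega u_i^2,\qquad hs=\omega q, \tag{R3}\label{R3}\\
\begin{gathered}
u_ig_j=M,\qquad vg_i=2N-u_ih,\qquad vh=N+2M,\\
z_ive=2(u_ih-N),\qquad z_is=2z_ive,
\end{gathered} \tag{R4}\label{R4}\\
u_iu_j=u_au_b,\qquad u_iv=q-3Xz_i, \tag{R5}\label{R5}\\
es=6X\omega,\qquad u_is=u_i^2e-6Xg_i,\qquad vs=qe-6Xh. \tag{R6}\label{R6}
\end{gather}
Write $T_i=z_ive$, so $T_a+T_b+T_c=0$.
Relations \eqref{R2} and \eqref{R4} imply
\begin{equation}
\label{eq:T}
u_iz_je=-T_i,\qquad u_iz_ie=2T_i,\qquad u_ih=N+\tfrac12T_i,\qquad vg_i=N-\tfrac12T_i.
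\end{equation}

\begin{lem}
\label{lem:R14}
Relations \eqref{R1}--\eqref{R4} hold in $\HH^\bullet(A)$, and $T_a,T_b$ are linearly independent there.
\end{lem}

\begin{proof}
Each of these relations has degree at most $3$, or has degree $4$ and internal degree $0$.
In both cases $\pi$ is injective, because $X\HH^0(A)$ lies in negative internal degrees.
So we may compute in $\HK^\bullet$, using Proposition \ref{prop:les} (ii).

By \eqref{eq:A} we have $z_k^2=0$, hence also $2z_iz_j=z_k^2-z_i^2-z_j^2=0$.
The other products in \eqref{R1} have coefficients in $A_m$ with $m\geqslant5$, so they vanish.
Relation \eqref{R2} follows from $z_j|u_i+z_i|v=\partial(k|\xi_i-i|\xi_i)$.
For \eqref{R3}, note that $-g_i\theta=\omega|u_i$ and $-h_i\theta=\omega|v$.
The same formulas hold in degree $4$ with $s=\theta\tau$ in place of $\theta$, and $u_i^2$ and $q$ are represented there by $u_i$ and $v$.

For \eqref{R4}, formulas \eqref{eq:d2} and \eqref{eq:uh} show that in degree $3$ the classes of $M_i$ and $H_i$ are $M$ and $u_ih$.
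The $N_i$ are cohomologous and $\sum_lN_l=\sum_lH_l$, so each has class $N$.
The first four relations now follow from the identities of cochains
\begin{gather*}
u_ig_j=M_j,\qquad vg_i=p_i|(\eta_j+\eta_k)=H_j+H_k-N_i,\qquad vh_i=N_i+M_j+M_k,\\
vz_i\theta=H_i+M_j+M_k-2M_i-vg_i.
\end{gather*}
The cochain $z_is$ is \eqref{eq:ze} read in degree $3$.
By \eqref{eq:uh}, $p_k|\xi_i$ differs from $H_i-p_i|\eta_k$ by a coboundary.
So, up to coboundaries,
\[ z_is=(2H_i-vg_i)-(H_j+H_k-N_i)=2H_i-2vg_i, \]
whose class is $4(u_ih-N)=2T_i$.
Finally, $T_a$ and $T_b$ are independent because the three classes $u_lh$ are.
\end{proof}

\begin{lem}
\label{lem:R56}
Relations \eqref{R5} and \eqref{R6} hold in $\HH^\bullet(A)$.
\end{lem}

\begin{proof}
The relation $es=6X\omega$ is Proposition \ref{prop:les} (iii).
We use Proposition \ref{prop:quotient} freely, in particular to cancel $X$.

The group $\Sy$ acts on $\HH^\bullet(A)$ by algebra automorphisms, compatibly with $\pi$.
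It permutes each of the triples $z_l$, $g_l$, $u_l$, and it fixes $\omega,e,h,v,s$.
It also fixes $X$, since $X$ spans $\HH^4(A)$ in internal degree $-6$ and $X\omega=\frac16es$ is nonzero and invariant.
On $Z$, the transposition $\sigma_i$ has eigenvectors $z_i$ and $z_j-z_k$, with eigenvalues $1$ and $-1$.
In particular $Z$ has no nonzero invariant vector.

By \eqref{eq:E}, the classes $(u_b-u_c)u_a$ and $(u_b-u_c)v$ are killed by $\pi$.
They have internal degree $-4$, so they lie in $XZ$.
As $\sigma_a$ changes their sign, there are scalars $\kappa_1,\kappa_2$ with
\[ (u_b-u_c)u_a=\kappa_1X(z_b-z_c),\qquad (u_b-u_c)v=\kappa_2X(z_b-z_c). \]
Multiply the first equation by $v$ and the second by $u_a$.
We have $(z_b-z_c)u_a=0$ by \eqref{R2}, whereas $(z_b-z_c)v\neq0$.
Hence $\kappa_1=0$.
By symmetry all the products $u_iu_j$ are equal, so $q$ is invariant.
The class $u_iv-q$ also lies in $XZ$, and it is fixed by $\sigma_i$.
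Thus, for a scalar $\kappa$ independent of $i$,
\begin{equation}
\label{eq:kappa}
u_iv=q+\kappa Xz_i.
\end{equation}

Since $s=\theta\tau$, the classes $u_is-u_i^2e$ and $vs-qe$ are killed by $\pi$ as well.
Write them as $Xf_i$ and $Xf$, with $f_i,f\in G\oplus Ze$.
Multiply on the right by $e$, and use $se=-6X\omega$ and \eqref{R3}.
This gives $(f_i+6g_i)e=(f+6h)e=0$.
Right multiplication by $e$ kills $Ze$, and it is injective on $G$ by \eqref{R3} and Proposition \ref{prop:HK}.
So $f_i+6g_i$ and $f+6h$ lie in $Ze\cong Z$.
The first is fixed by $\sigma_i$ and the second by $\Sy$.
Hence, for a scalar $\kappa'$ independent of $i$,
\begin{equation}
\label{eq:kappa2}
u_is=u_i^2e-6Xg_i+\kappa'Xz_ie,\qquad vs=qe-6Xh.
\end{equation}

It remains to find the two scalars.
Substitute \eqref{eq:kappa2} in $u_b(u_as)=u_a(u_bs)$.
We have $u_a^2u_b=u_au_bu_c=u_au_b^2$ and $u_bg_a=u_ag_b$, so \eqref{eq:T} leaves $\kappa'X(T_a-T_b)=0$.
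Thus $\kappa'=0$.
Next, $v(u_as)=u_a(vs)$ becomes
\[ u_a(u_av-q)e=6X(vg_a-u_ah). \]
By \eqref{eq:kappa} and \eqref{eq:T} this reads $2\kappa XT_a=-6XT_a$, so $\kappa=-3$.
\end{proof}

\begin{prop}
\label{prop:presentation}
The map $C/I\to\HH^\bullet(A)$ given by the previous two lemmas is an isomorphism of bigraded algebras.
\end{prop}

\begin{proof}
Let $D=C/(I+(X))$.
The induced map $D\to\HH^\bullet(A)/(X)$ is surjective by Propositions \ref{prop:HK} and \ref{prop:quotient}.
We show that it is bijective by bounding dimensions.
Let $R\subseteq D$ be the subalgebra generated by $U$.
By \eqref{R1}, \eqref{R3} and the relation $es=0$ of $D$, the sum
\[ R+(Re+Rs)+RZ+(RG+RZe+RZs)+R\omega \]
is stable under multiplication by the generators, so it equals $D$.
Its five terms correspond to the rows $m=0,\dots,4$ of the table in Proposition \ref{prop:HK}.

By \eqref{R5}, in $D$ we have $u_lv=u_av$, $v^2=u_av+2u_au_b$ and $u_lu_iu_j=u_au_bu_c$.
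So $R$ is spanned by the monomials of row $0$, and $R\omega$ by those of row $4$.
By \eqref{R6} we have $Us\subseteq Re$, which settles row $1$.

By \eqref{R2} we have $ZU=Zv$.
Computing $z_ju_iu_k$ in two ways gives $z_kv^2=z_iv^2$.
These three equal elements have sum zero, so $ZU^2=Zv^2=0$.
This settles row $2$.

In row $3$, degree $1$ is clear, and degree $3$ follows from \eqref{R2} and \eqref{R4}.
For higher degrees, note that $UT_i=0$, so $u_ih$ and $vg_i$ may be replaced by $N$ in any product with $U$.
Therefore
\begin{gather*}
u_iM=u_iu_jg_k=u_jM,\qquad u_iN=u_iu_jh=u_jN,\\
vM=u_avg_b=u_aN,\qquad vN=u_avh=u_a(N+2M).
\end{gather*}
The span $W$ of $M$ and $N$ thus satisfies $UW=u_aW$.
Moreover $u_j(u_ig_i)=u_iM$ and $v(u_ig_i)=u_iN$.
By induction, in degree $2r+1\geqslant5$ this row is spanned by the three elements $u_l^rg_l$ and by $u_a^{r-1}W$, so it has dimension at most $5$.

Hence $C/I\to\HH^\bullet(A)$ is bijective modulo $X$.
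It is then surjective, by induction on the degree.
A homogeneous element of its kernel has the form $Xy$.
As $X$ is not a zero divisor in $\HH^\bullet(A)$, the element $y$ lies in the kernel, and it vanishes by induction on the degree.
\end{proof}

\subsection{The presentation of Herscovich and Li}

In our notation, the generators of $\HH^\bullet(A)$ chosen in \cite{HL} are the classes of
\begin{gather*}
X_1=ab+ba,\qquad X_2=ab+bc-ac,\qquad X_3=abac,\\
X_4=bac|\xi_a,\quad X_5=abc|\xi_b,\quad X_6=aba|\xi_c,\quad X_7=(aba-abc)|\xi_a,\quad X_8=\theta,\\
X_9=1|\xi_a^2,\quad X_{10}=1|\xi_b^2,\quad X_{11}=1|\xi_c^2,\quad X_{12}=1|(\xi_a\xi_b+\xi_a\xi_c),\quad X_{13}=s,
\end{gather*}
and $X_{14}=X$ (see Remark \ref{rk:norm}).
Let $x_1,\dots,x_{14}$ be indeterminates with the same bidegrees.
We sort the $63$ relations of \cite{HL} into six groups, of sizes $26,6,8,13,5,5$:
\begin{gather}
\begin{gathered}
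x_px_{p'}\ \ (p\leqslant3,\ p\leqslant p'\leqslant7),\qquad x_px_{p'}\ \ (4\leqslant p<p'\leqslant7),\qquad x_3x_8,\quad x_3x_{13};
\end{gathered}\tag{S1}\label{S1}\\[6pt]
\begin{gathered}
x_1x_{11}-2x_1x_9-2x_1x_{10},\quad x_1x_{12}-x_1x_9-x_1x_{10},\quad x_2x_9+x_1x_9,\\
x_2x_{10}-2x_1x_{10},\quad x_2x_{11}-x_1x_9-x_1x_{10},\quad x_2x_{12}-x_1x_{10};
\end{gathered}\tag{S2}\label{S2}\\[6pt]
\begin{gathered}
x_3x_9+x_8x_4,\quad x_3x_{10}+x_8x_5,\quad x_3x_{11}-x_8x_6,\quad x_3x_{12}-x_8x_7,\\
x_{13}x_4+x_9^2x_3,\quad x_{13}x_5+x_{10}^2x_3,\quad x_{13}x_6-x_{11}^2x_3,\\
x_{13}x_7-x_{12}^2x_3+2x_9x_{10}x_3;
\end{gathered}\tag{S3}\label{S3}\\[6pt]
\begin{gathered}
x_9x_5+x_9x_6,\quad x_9x_5-x_{10}x_4,\quad x_9x_5+x_{10}x_6,\quad x_9x_5-x_{11}x_4,\\
x_9x_5-x_{11}x_5,\quad x_{10}x_7-x_{11}x_7,\quad x_{12}x_4-\tfrac13x_9x_7+\tfrac43x_{10}x_7,\\
x_{12}x_5+\tfrac13x_9x_7-x_{12}x_6+\tfrac53x_{10}x_7,\quad x_{12}x_7+2x_9x_5-\tfrac13x_9x_7-\tfrac23x_{10}x_7,\\
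x_1x_{13}-4x_{12}x_6+4x_{10}x_7,\quad x_2x_{13}+\tfrac43x_9x_7-4x_{12}x_6+\tfrac83x_{10}x_7,\\
x_1x_8x_{12}-2x_{12}x_6+2x_{10}x_7,\quad x_2x_8x_{12}+\tfrac23x_9x_7-2x_{12}x_6+\tfrac43x_{10}x_7;
\end{gathered}\tag{S4}\label{S4}\\[6pt]
\begin{gathered}
x_9x_{10}-x_9x_{11},\quad x_9x_{10}-x_{10}x_{11},\\
x_9x_{12}-x_{12}^2+2x_9x_{10}-3x_{14}x_1+3x_{14}x_2,\\
x_{10}x_{12}-x_{12}^2+2x_9x_{10}-3x_{14}x_2,\quad x_{11}x_{12}-x_{12}^2+2x_9x_{10}+3x_{14}x_1;
\end{gathered}\tag{S5}\label{S5}\\[6pt]
\begin{gathered}
x_8x_{13}-6x_{14}x_3,\quad x_9x_{13}-x_9^2x_8+6x_{14}x_4,\quad x_{10}x_{13}-x_{10}^2x_8+6x_{14}x_5,\\
x_{11}x_{13}-x_{11}^2x_8-6x_{14}x_6,\quad x_{12}x_{13}-x_{11}x_{12}x_8-6x_{14}x_7-3x_{14}x_2x_8.
\end{gathered}\tag{S6}\label{S6}
\end{gather}

\begin{thm}[Herscovich--Li]
\label{thm:main}
Let $\Bbbk$ be a field of characteristic different from $2$ and $3$.
Let $J$ be the ideal generated by \eqref{S1}--\eqref{S6} in the free graded-commutative algebra on $x_1,\dots,x_{14}$.
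Then $x_p\mapsto X_p$ induces an isomorphism of bigraded algebras from the quotient by $J$ onto $\HH^\bullet(A)$.
\end{thm}

\begin{proof}
Identify this free algebra with $C$ by the invertible substitution
\begin{gather*}
x_1=z_c,\quad x_2=-z_b,\quad x_3=\omega,\quad x_4=g_a,\quad x_5=g_b,\quad x_6=-g_c,\quad x_7=-h-\tfrac12z_ae,\\
x_8=e,\quad x_9=u_a,\quad x_{10}=u_b,\quad x_{11}=u_c,\quad x_{12}=v,\quad x_{13}=s,\quad x_{14}=X.
\end{gather*}
Then $x_p$ maps to $X_p$.
For $p=7$ this follows from $2(p_b+p_c)|\xi_a=z_a\theta+h_b+h_c$, by \eqref{eq:ze}, and for the other indices it is immediate.
By Proposition \ref{prop:presentation}, it suffices to prove that $J=I$.

The groups \eqref{S1} and \eqref{R1} generate the same ideal.
Indeed, both ideals contain $ZZ$, $Z\omega$ and the $Zg_l$, and modulo these $x_7$ may be replaced by $-h$ in \eqref{S1}.
The group \eqref{S5} is \eqref{R5}.
Up to sign, the elements of \eqref{S3} and \eqref{S6} are the relations \eqref{R3} and \eqref{R6}, except for the last one of each group.
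These two are
\[ (hs-\omega q)+\tfrac12z_aes\qquad\text{and}\qquad (vs-qe+6Xh)-(u_cv-q+3Xz_c)e. \]
The extra terms vanish modulo $es=6X\omega$, \eqref{R1} and \eqref{R5}.
So the groups numbered $1,3,5,6$ generate the same ideal in both presentations.

Modulo $I$, relation \eqref{R2} gives
\begin{align*}
(x_1x_9,\ x_1x_{10},\ x_1x_{11},\ x_1x_{12})&=(-z_av,\ -z_bv,\ 2z_cv,\ z_cv),\\
(x_2x_9,\ x_2x_{10},\ x_2x_{11},\ x_2x_{12})&=(z_av,\ -2z_bv,\ z_cv,\ -z_bv).
\end{align*}
Similarly, \eqref{R4} and \eqref{eq:T} give
\begin{gather*}
x_9x_5=-x_9x_6=x_{10}x_4=-x_{10}x_6=x_{11}x_4=x_{11}x_5=M,\\
x_9x_7=-N-\tfrac32T_a,\qquad x_{10}x_7=x_{11}x_7=-N,\qquad x_{12}x_7=-N-2M-\tfrac12T_a,\\
x_{12}x_4=N-\tfrac12T_a,\qquad x_{12}x_5=N-\tfrac12T_b,\qquad x_{12}x_6=-N+\tfrac12T_c,\\
x_1x_{13}=2x_1x_8x_{12}=2T_c,\qquad x_2x_{13}=2x_2x_8x_{12}=-2T_b.
\end{gather*}
These values make \eqref{S2} and \eqref{S4} vanish, because $\sum_lz_l=0$.
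Hence $J\subseteq I$.

It remains to see that $J$ contains \eqref{R2} and \eqref{R4}, which have internal degree $0$.
In that internal degree, the part of $C$ of degree $2$ is $ZU$, and \eqref{S2} reduces it to the span of $x_1x_9$ and $x_1x_{10}$.
The corresponding part of $C/I$ has dimension $2$, so $J$ and $I$ agree there, and $J$ contains \eqref{R2}.
The part of $C$ of degree $3$ and internal degree $0$ is $UG+ZUe+Zs$.
Modulo \eqref{R2} and \eqref{S4}, it is spanned by
\[ x_9x_4,\quad x_{10}x_5,\quad x_{11}x_6,\quad x_9x_5,\quad x_9x_7,\quad x_{10}x_7,\quad x_{12}x_6. \]
The corresponding part of $C/I$ has dimension $7$, so $J$ contains \eqref{R4} as well.
\end{proof}

Imposing graded commutativity on the free associative algebra takes $97$ relations, namely $91$ graded commutators and the squares of the six odd generators.
The theorem therefore has the following equivalent form, also stated in \cite{HL}.

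\begin{cor}
The algebra $\HH^\bullet(A)$ is the quotient of $\Bbbk\langle x_1,\dots,x_{14}\rangle$ by these $97$ relations and the $63$ relations \eqref{S1}--\eqref{S6}.
Since no relation has a linear term, the generating set $\{X_1,\dots,X_{14}\}$ is minimal.
\end{cor}

\begin{thebibliography}{99}

\bibitem{BLS} R.~Berger, T.~Lambre and A.~Solotar, \emph{Koszul calculus}, Glasg. Math. J. \textbf{60} (2018); arXiv:1512.00183.

\bibitem{BT} R.~Berger and R.~Taillefer, \emph{Koszul calculus of preprojective algebras}, J. Lond. Math. Soc. (2) \textbf{102} (2020); arXiv:1905.07906.

\bibitem{BBK} S.~Brenner, M.~C.~R. Butler and A.~D. King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory \textbf{5} (2002), 331--367.

\bibitem{FK} S.~Fomin and A.~N. Kirillov, \emph{Quadratic algebras, Dunkl elements, and Schubert calculus}, Advances in geometry, Progr. Math., vol.~172, Birkh\"auser, 1999, 147--182.

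\bibitem{H} E.~Herscovich, \emph{An elementary computation of the cohomology of the Fomin--Kirillov algebra with $3$ generators}, Homology Homotopy Appl. \textbf{22} (2020), 367--386.

\bibitem{HL} E.~Herscovich and Z.~Li, \emph{Hochschild and cyclic (co)homology of the Fomin--Kirillov algebra on $3$ generators}, J. Noncommut. Geom. \textbf{18} (2024), 143--230; arXiv:2112.01201.

\bibitem{LZZ} T.~Lambre, G.~Zhou and A.~Zimmermann, \emph{The Hochschild cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism is a Batalin--Vilkovisky algebra}, J. Algebra \textbf{446} (2016), 103--131.

\bibitem{L} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss., vol.~301, Springer, 1998.

\bibitem{MS} A.~Milinski and H.-J. Schneider, \emph{Pointed indecomposable Hopf algebras over Coxeter groups}, Contemp. Math., vol.~267, Amer. Math. Soc., 2000, 215--236.

\bibitem{SV} D.~\c{S}tefan and C.~Vay, \emph{The cohomology ring of the $12$-dimensional Fomin--Kirillov algebra}, Adv. Math. \textbf{291} (2016), 584--620; arXiv:1404.5101.

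\bibitem{SA} M.~Su\'arez-\'Alvarez, \emph{The action of the Nakayama automorphism of a Frobenius algebra on Hochschild cohomology}, arXiv:2502.04546.

\bibitem{W} S.~Witherspoon, \emph{Hochschild cohomology for algebras}, Grad. Stud. Math., vol.~204, Amer. Math. Soc., 2019.

\end{thebibliography}

\end{document}
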